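\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Res{\operatorname{Res}}
\newcommand\fp{\operatornamewithlimits{f.p.}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\pa{\partial}
\newcommand\rTr{\Tr_{\pa,\sigma}}
\newcommand\sTr{\widehat{\Tr}_{\sigma}}
\newcommand\dTr{\widehat{\Tr}_{\pa}}
\newcommand\bTr{\overline{\Tr}}
\newcommand\AS{\overline{\operatorname{AS}}}
\newcommand\etab{\overline{\eta}}
\newcommand\CI{\mathcal C^\infty}
\newcommand\dCI{\dot{\mathcal C}^\infty}
\newcommand\Pc{\Psi_{\mathrm c}}
\newcommand\cI{\mathcal I}

\newtheorem*{Itheorem}{Index Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The cusp index formula from the Leibniz rule}
\author{Claude}
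\date{Autonomous unpublished manuscript}

\begin{abstract}
The index formula of Melrose and Nistor for fully elliptic cusp
pseudodifferential operators on a compact manifold with boundary is deduced
from the identity $[L^2,A]=L[L,A]+[L,A]L$ and a bound on the order of a pole.
The same computation evaluates the index cocycle on every pair of operators
and shows that two of the four terms in the formula are always zero.
\end{abstract}
\maketitle

\section*{Introduction}

On a closed manifold the index of an elliptic operator is a noncommutative
residue in the sense of Wodzicki \cite{W} and Guillemin \cite{G}. Let $Q$ be
positive and elliptic of order one, and let $\Res P$ be the residue of
$\Tr(PQ^{-\tau})$ at $\tau=0$. If $B$ is a parametrix of $A$, the formula
$\Ind A=\Tr[A,B]$ of Calder\'on and Fedosov gives
\begin{equation}\label{closed}
\Ind A=\Tr\bigl(B[Q^{-\tau},A]\bigr)\big|_{\tau=0}=\Res\bigl(B[A,\log Q]\bigr).
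\end{equation}
Only the first derivative of $Q^{-\tau}$ matters here, because the pole is
simple.

Melrose and Nistor \cite{MN} extended \eqref{closed} to cusp operators on a
manifold with boundary. Their result is a pseudodifferential version of the
Atiyah--Patodi--Singer theorem \cite{APS}; an earlier version is due to Piazza
\cite{P}. The trace must now be regularized at the boundary as well, so the
pole is double and second derivatives enter. We show that the Leibniz rule
accounts for all of them at once.

Let $X$ be a compact $n$-manifold with boundary defining function $x$, and let
$E$ be a Hermitian bundle over $X$. Write $\Psi$ for the algebra
$\bigcup_{p,m\in\mathbb Z}x^p\Pc^m(X;E)$ of cusp operators and
$\cI=x^\infty\Pc^{-\infty}(X;E)$ for its residual ideal. These operators act on
the space $\dCI$ of smooth sections vanishing to infinite order at $\pa X$. Fix
a positive, elliptic, invertible $Q\in\Pc^1(X;E)$. The operators $\log x$ and
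$\log Q$ act on $\dCI$. They are not in $\Psi$, but commutation with them
preserves $\Psi$. Following \cite{MN}, put
\[
R(z,\tau)=\tfrac12\bigl(x^zQ^{-\tau}+Q^{-\tau}x^z\bigr),\qquad
Z(P)=\Tr\bigl(PR(z,\tau)\bigr),
\]
and define three functionals of $P\in\Psi$ by analytic continuation:
\begin{equation}\label{def}
z\tau Z(P)=\rTr(P)+z\,\sTr(P)+\tau\,\dTr(P)+O_2 .
\end{equation}
Here $O_k$ denotes a function holomorphic near $(0,0)$ with no Taylor terms of
total degree less than $k$.

An operator $A\in\Psi$ is \emph{fully elliptic} if it has an inverse $B\in\Psi$
modulo $\cI$. With the notation $\{S,T\}=ST+TS$, set
\begin{align*}
\AS(A)&=\tfrac12\sTr\{B,[A,\log Q]\},&
\etab(A)&=-\dTr\{B,[\log x,A]\},\\
\beta(A)&=\tfrac12\dTr\{B,[A,\log Q]\},&
\gamma(A)&=\tfrac12\sTr\{B,[\log x,A]\}.
\end{align*}

\begin{Itheorem}
Every fully elliptic $A\in\Psi$ is Fredholm on $\dCI$, and
\begin{equation}\label{index}
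\Ind A=\AS(A)-\tfrac12\etab(A)+\beta(A)+\gamma(A).
\end{equation}
Moreover $\beta(A)=\gamma(A)=0$.
\end{Itheorem}

Formula \eqref{index} is the Index Theorem of \cite{MN}, with one sign
corrected. There $\AS$ and $\beta$ are printed with $[\log Q,A]$, whereas both
\eqref{closed} and the cocycle formula proved in \cite{MN} require
$[A,\log Q]$. In \cite{MN} the terms $\gamma$ and $\beta$ are removed by
assuming translation invariance and normality at the boundary and adapting $x$
and $Q$ to $A$. The last assertion makes these assumptions unnecessary.

The original proof compares the two orderings of $x^z$ and $Q^{-\tau}$, shows
that $\rTr$ is a trace, and uses this to cancel the derivatives of four
auxiliary families. The closest later work is that of Lauter and Moroianu
\cite{LM1,LM2,LM3}; see also \cite{MoN}. They found that two terms suffice, in
an unsymmetrized form. Their argument, as given in \cite[\S4]{LM3}, uses two
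regularizers intertwined by $A$, splits the regularized trace into an interior
and a boundary part, and expands each part separately.

The proof below needs no splitting, no cancellation of residues and no special
regularizer. With $L=z\log x-\tau\log Q$, the family $R$ agrees with
$\Id+L+\frac12L^2$ to second order. By the Leibniz rule,
$[R,A]-\frac12\{R,[L,A]\}$ therefore vanishes to third order, which is more than
a double pole can compensate. The three assertions of the theorem are the
coefficients of $z\tau$, $\tau^2$ and $z^2$ in the resulting identity of traces.
The principle that the Taylor coefficients of a family control the Laurent
coefficients of its trace is well known on closed manifolds \cite{G,KV,PS}, and
we prove the little of it that we need. Apart from Calder\'on's formula in
Hilbert space, we quote only the basic properties of the cusp calculus and of
$Q^{-\tau}$, on which the statement already depends. The Hochschild and cyclic
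homology groups computed in \cite{MN} are neither used nor recomputed here.

The pole is bounded in Section~\ref{S.pole}, the identity is derived in
Section~\ref{S.comm}, and the proof of the theorem is completed in
Section~\ref{S.index}. The remaining sections treat the other forms of the
theorem in \cite{MN}. Section~\ref{S.terms} makes the two surviving terms
explicit and corrects the comparison of $\etab$ with Melrose's eta invariant.
Section~\ref{S.bundles} deals with operators between different bundles. The
quoted properties of the calculus are listed in the appendix.

\section{The order of the pole}\label{S.pole}

By a \emph{family} we mean a finite sum of operators $P_1x^zQ^{-\tau}P_2$ and
$P_1Q^{-\tau}x^zP_2$, where $P_1,P_2\in\Psi$, with coefficients polynomial in
$(z,\tau)$. For operators on $\dCI$ depending on $(z,\tau)$, we write $F=O_k$ if
$Fu=O_k$ for every $u\in\dCI$. This condition makes no reference to the
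calculus, so $\log x$ and $\log Q$ may be used freely to check it.

\begin{lemma}\label{pole}
If $F$ is a family, then $z\tau\Tr F$, defined for large $\Re z$ and $\Re\tau$,
continues meromorphically and is holomorphic near the origin. If $F=O_k$, then
$z\tau\Tr F=O_k$.
\end{lemma}

\begin{proof}
Let $M$ be the radial compactification of the cusp cotangent bundle. Its
boundary hypersurfaces are defined by $x$ and $\rho=(1+|\xi|^2)^{-1/2}$. The
trace is the integral of the symbol \eqref{symbol}, so by (C2) and (C3) of the
appendix
\begin{equation}\label{mellin}
\Tr F=\int_M\sigma(F)\,\mu=\int_Mx^{z-N}\rho^{\tau-N}f(z,\tau)
\end{equation}
for some integer $N\ge1$, where $f$ is entire with values in the smooth
densities on $M$. Localize on $M$ and integrate by parts $N$ times in $x$, using
\[
z\int_0^\infty x^{z-N}\phi\,dx=
\frac{(-1)^N}{(z-1)\cdots(z-N+1)}\int_0^\infty x^z\,\pa_x^N\phi\,dx .
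\]
Do the same in $\rho$. This writes $z\tau\Tr F$ as the pairing of $f(z,\tau)$
with a distribution on $M$ which is meromorphic in $\Re z,\Re\tau>-1$ and
holomorphic near the origin.

The value of $\sigma(F)$ at an interior point of $M$ is obtained by applying $F$
to fixed test sections; see \eqref{symbol}. If $F=O_k$, the Taylor coefficients
of $f$ of degree less than $k$ therefore vanish in the interior of $M$, and
hence on $M$. So the pairing is $O_k$.
\end{proof}

In particular \eqref{def} makes sense. If $K\in\cI$ and $F=KR$, then $f$
vanishes to infinite order on $\pa M$ and \eqref{mellin} converges for all
$(z,\tau)$. Thus
\begin{equation}\label{residual}
z\tau Z(K)=z\tau\Tr K+O_3,\qquad K\in\cI .
\end{equation}
It follows that the three functionals vanish on $\cI$, so the terms in
\eqref{index} do not depend on the choice of $B$.

\section{The commutator identity}\label{S.comm}

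For arbitrary $A,B\in\Psi$ consider the following elements of $\Psi$:
\[
C_x=\tfrac12\{B,[\log x,A]\},\qquad C_Q=\tfrac12\{B,[A,\log Q]\}.
\]

\begin{proposition}\label{main}
For all $A,B\in\Psi$,
\begin{multline}\label{identity}
z\tau Z([A,B])=z\rTr(C_x)+\tau\rTr(C_Q)\\
+z^2\,\sTr(C_x)+z\tau\bigl(\sTr(C_Q)+\dTr(C_x)\bigr)+\tau^2\,\dTr(C_Q)+O_3 .
\end{multline}
\end{proposition}

\begin{proof}
Put $L=z\log x-\tau\log Q$. Multiplying the Taylor series of $x^z$ and
$Q^{-\tau}$ in both orders gives
\begin{equation}\label{jet}
R=\Id+L+\tfrac12L^2+O_3 .
\end{equation}
Since $[L^2,A]=\{L,[L,A]\}$,
\[
[R,A]=[L,A]+\tfrac12\{L,[L,A]\}+O_3=\tfrac12\{R,[L,A]\}+O_3 .
\]
The polynomial $[L,A]=z[\log x,A]+\tau[A,\log Q]$ has coefficients in $\Psi$.
Hence
\[
F=B\bigl([R,A]-\tfrac12\{R,[L,A]\}\bigr)
\]
is a family, and $F=O_3$. By Lemma~\ref{pole}, $z\tau\Tr F=O_3$. On the other
hand, cyclicity of the trace gives
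\[
\Tr F=Z([A,B])-zZ(C_x)-\tau Z(C_Q),
\]
first for large $\Re z$ and $\Re\tau$ and then by continuation. Multiply by
$z\tau$ and apply \eqref{def} to $C_x$ and $C_Q$.
\end{proof}

The cocycle formulas of \cite{MN} can be read off as well, although the Index
Theorem does not depend on them. The boundary index cocycle
$\operatorname{Bf}(A,B)$ and the index cocycle $\operatorname{IF}(A,B)$ are by
definition the residue and the constant term at $z=0$ of $Z([A,B])|_{\tau=z}$.

\begin{corollary}\label{cocycles}
The functional $\rTr$ is a trace, and for all $A,B\in\Psi$
\begin{align*}
\sTr[A,B]&=\rTr(B[\log x,A]),&\dTr[A,B]&=\rTr(B[A,\log Q]),\\
\operatorname{Bf}(A,B)&=\rTr(C_x+C_Q),&
\operatorname{IF}(A,B)&=(\sTr+\dTr)(C_x+C_Q).
\end{align*}
In particular $\operatorname{IF}$ descends to $\Psi/\cI$.
\end{corollary}

\begin{proof}
For the trace property and the first line, compare the constant and linear terms
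of \eqref{identity} with \eqref{def}. For the second line, set $\tau=z$.
\end{proof}

\section{Proof of the index formula}\label{S.index}

We first recall why the Calder\'on--Fedosov formula holds on $\dCI$.

\begin{lemma}\label{calderon}
If $A,B\in\Psi$ and both $K_0=\Id-BA$ and $K_1=\Id-AB$ lie in $\cI$, then $A$ is
Fredholm on $\dCI$ with index $\Tr K_0-\Tr K_1$.
\end{lemma}

\begin{proof}
With their graph norms, $H_0=\{u\in L^2:Au\in L^2\}$ and
$H_1=\{v\in L^2:Bv\in L^2\}$ are Hilbert spaces containing $\dCI$, and
$A:H_0\to H_1$ and $B:H_1\to H_0$ are bounded. By (C1), $K_j$ is of trace class
on $H_j$ with its usual trace. A Hilbert space operator which is invertible up
to trace class errors $K_0$, $K_1$ is Fredholm with index $\Tr K_0-\Tr K_1$
\cite[Proposition 19.1.14]{H}. The identity $u=BAu+K_0u$ shows that $Au\in\dCI$
implies $u\in\dCI$, and $v=ABv+K_1v$ shows that $H_1=AH_0+\dCI$. So the kernel
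and cokernel are unchanged on passing to $\dCI$.
\end{proof}

\begin{proof}[Proof of the Index Theorem]
We have $[A,B]=K_0-K_1\in\cI$. By \eqref{residual} and Lemma~\ref{calderon}, the
left side of \eqref{identity} is $z\tau\Ind A+O_3$. Equating the quadratic terms
gives
\[
z\tau\Ind A=z^2\gamma(A)+z\tau\bigl(\AS(A)-\tfrac12\etab(A)\bigr)+\tau^2\beta(A).
\]
Hence $\beta(A)=\gamma(A)=0$ and \eqref{index} holds.
\end{proof}

Complex powers appear only because the formula of \cite{MN} is stated with them.
The proof uses nothing about them except holomorphy and \eqref{jet}. For
instance, let $V(\tau)$ be a quantization of $\rho^\tau$ with $V(0)=\Id$. Then
\[
\tfrac32V(\tau)-\tfrac12V(\tau)V(-\tau)V(\tau)=\Id+\tau V'(0)+\tfrac12\tau^2V'(0)^2+O_3
\]
can replace $Q^{-\tau}$, with $-V'(0)$ in place of $\log Q$.

\section{Interior and boundary terms}\label{S.terms}

Write $\widehat P(\lambda)$ for the indicial family of $P\in\Pc^m$, a prime for
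$\pa_\lambda$, and $\fp$ for the constant term of a Laurent series. Let
\[
w(P)=(2\pi)^{-n}\Bigl(\int_{|\xi|=1}\sigma_{-n}(P)\Bigr)dg
\]
be the Wodzicki density, where $\sigma_{-n}(P)$ is the term of degree $-n$ in
$\sigma(P)$.

\begin{proposition}
If $A\in\Pc^m$ has an inverse $B\in\Pc^{-m}$ modulo $\cI$, then
\begin{align}
\AS(A)&=\fp_{z=0}\int_Xx^z\,w(C_Q),\label{AS}\\
\etab(A)&=\fp_{\tau=0}\frac1{2\pi i}\int_{\mathbb R}
\Tr\bigl(\{\widehat A^{-1},\widehat A'\}\,\widehat Q^{-\tau}\bigr)\,d\lambda .
\label{eta}
\end{align}
\end{proposition}

\begin{proof}
Since $R-Q^{-\tau}x^z=O_2$, Lemma~\ref{pole} allows us to replace $Z(P)$ in
\eqref{def} by $\Tr(x^zPQ^{-\tau})=\int_Mx^z\sigma(PQ^{-\tau})\mu$. For large
$\Re z$, the residue at $\tau=0$ is the integral of the coefficient of
$d\rho/\rho$ in $x^z\sigma(P)\mu$, namely $\int_Xx^zw(P)$. This gives \eqref{AS}.

For large $\Re\tau$, the residue at $z=0$ is likewise the integral of the
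coefficient of $dx/x$. If $P=xS$ with $S$ a cusp operator of weight zero, then
by (C4) this is $(2\pi)^{-1}\int\Tr(\widehat S\widehat Q^{-\tau})\,d\lambda$.
Let $x_R$ denote $x$ on the right factor of $X^2$ and put $s=1/x-1/x_R$. The
kernel of $[\log x,A]$ is that of $A$ multiplied by $\log(x/x_R)=\log(1-xs)$. So
$x^{-1}[\log x,A]$ has indicial family $i\widehat A'$, and \eqref{eta} follows.
\end{proof}

Suppose that $[A,\log Q]\in x^2\Pc^m$, as in the Reduced Index Theorem of
\cite{MN}. Then $w(C_Q)$ is smooth up to $\pa X$. Also
$\sTr[B,[A,\log Q]]=0$ by Corollary~\ref{cocycles}, because $\rTr$ vanishes on
operators of weight $x^2$. Hence $\AS(A)$ is the convergent integral
$\int_Xw(B[A,\log Q])$.

If $\widehat A=i\lambda+D$, with $D$ an invertible self-adjoint Dirac operator,
and $\widehat Q=(\lambda^2+D^2)^{1/2}$, the function in \eqref{eta} is
\[
\frac1\pi\int_{\mathbb R}(1+\lambda^2)^{-1-\tau/2}d\lambda\;\cdot
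\sum_{d\in\operatorname{spec}D}\operatorname{sign}(d)\,|d|^{-\tau}.
\]
The first factor is $1$ at $\tau=0$, so $\etab(A)$ is the eta invariant of
\cite{APS}.

Melrose \cite{M} regularizes the integral in \eqref{eta} differently. Given a
suspended operator $S(\lambda)$, choose $h$ with $h^{(p)}=\Tr S^{(p)}$ for large
$p$, and let $2\pi\bTr(S)$ be the constant term in the expansion of
$\int_{-T}^Th\,d\lambda$ as $T\to\infty$. He shows that $\bTr$ is a trace, and
his invariant is $\eta(\widehat A)=-2i\,\bTr(\widehat A^{-1}\widehat A')$.

\begin{corollary}
Under the hypotheses of the proposition, $\Ind A+\frac12\eta(\widehat A)$ equals
$\AS(A)-\frac12\kappa(A)$, where $\kappa(A)=\etab(A)-\eta(\widehat A)$. For
fixed $Q$, both $\AS(A)$ and $\kappa(A)$ depend on only finitely many terms of
the symbol of $A$.
\end{corollary}

\begin{proof}
The equality is the Index Theorem, and the claim about $\AS$ follows from
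\eqref{AS}. Both regularizations are linear in
$\{\widehat A^{-1},\widehat A'\}$, and they agree on suspended operators of
order less than $-n$, for which the integral converges.
\end{proof}

This is the form in which the theorem is quoted in \cite[\S1]{MR}: a symbolic
term minus half of Melrose's invariant. In \cite{MN} it is asserted that
$\kappa=0$, but this can fail even when $\widehat A$ is normal and
$\widehat Q=|\widehat A|$. On the disc, take
\[
\widehat Q=q=(1+\lambda^2+D_\theta^2)^{1/2},\qquad
\widehat A=q\exp(i\lambda q^{-2}).
\]
Such a fully elliptic $A$ exists because $\widehat A-q$ has order $0$. We have
$\widehat A^{-1}\widehat A'=\lambda q^{-2}+i(\lambda q^{-2})'$. The first summand
is odd in $\lambda$ and contributes to neither invariant. The second gives
\[
\eta(\widehat A)=\frac2\pi\lim_{T\to\infty}\sum_{k\in\mathbb Z}\frac T{1+T^2+k^2}=2,
\]
whereas integration by parts in \eqref{eta} gives
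\[
\etab(A)=\lim_{\tau\to0}\frac\tau\pi\sum_{k\in\mathbb Z}\int_{\mathbb R}
\frac{\lambda^2\,d\lambda}{(1+k^2+\lambda^2)^{2+\tau/2}}
=\lim_{\tau\to0}\frac\tau2\sum_{k\in\mathbb Z}(1+k^2)^{-(1+\tau)/2}=1 .
\]
The Simplified and Reduced Index Theorems of \cite{MN} should therefore be read
with $\etab$ as the boundary term. In that form they have been proved above.

\section{Operators between two bundles}\label{S.bundles}

Let $E_\pm$ be the ranges of smooth projections $e_\pm$ in $E$. Suppose that
$A=e_-Ae_+$ and $B=e_+Be_-$ lie in $\Psi$, and that $K_0=e_+-BA$ and $K_1=e_--AB$
lie in $\cI$. Regard $A$ as acting from sections of $E_+$ to sections of $E_-$,
and define the four terms as before. Case (a) below contains the graded theorem
of \cite{MN}. Case (b) applies to any two bundles of equal rank, once they are
embedded in a trivial bundle.

\begin{proposition}
Assume either that \textup{(a)} $e_+=e_-$ near $\pa X$, or that \textup{(b)} $E$
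is trivial, $Q$ is scalar and $E_\pm$ have equal rank. Then
$\beta(A)=\gamma(A)=0$ and
\[
\Ind A=\operatorname{IF}(A,B)+\nu=\AS(A)-\tfrac12\etab(A)+\nu ,
\]
where $\nu=\Tr((e_+-e_-)Q^{-\tau})|_{\tau=0}$ in case \textup{(a)} and $\nu=0$ in
case \textup{(b)}.
\end{proposition}

\begin{proof}
Put $e=e_+-e_-$. In case (a), $Z(e)$ has no pole in $z$ because $e$ vanishes
near $\pa X$, and no pole at $\tau=0$ because $w(e)=0$. In case (b), $Z(e)=0$
because $\tr e=0$. In both cases $Z(e)=\nu+O_1$. The proof of
Lemma~\ref{calderon}, applied to sections of $E_\pm$, gives
$\Ind A=\Tr K_0-\Tr K_1$. Since $[A,B]=K_0-K_1-e$, the left side of
\eqref{identity} is $z\tau(\Ind A-\nu)+O_3$. Compare the quadratic terms.
\end{proof}

\appendix
\section{Facts about cusp operators}

We use the following standard properties of $\Pc^m=\Pc^m(X;E)$. For the calculus
see \cite{MM}, and for holomorphic families and complex powers see \cite{ALNV}.
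Summaries in the present setting are given in \cite[\S2]{Mo} and
\cite[\S3]{LM3}. Fix a metric $g$ equal to $dx^2/x^4+g_{\pa X}$ near the boundary
and a connection on $E$. The space $L^2$ is defined by the volume density $dg$.

\smallskip
(C1) \emph{Composition.} For complex weights and orders,
$x^a\Pc^m\cdot x^{b}\Pc^{l}\subset x^{a+b}\Pc^{m+l}$. These operators act
continuously on $\dCI$ and on extendible distributions. The ideal $\cI$ consists
of the operators whose kernels are smooth on $X^2$ and vanish to infinite order
at its boundary. Each such kernel is a rapidly convergent sum of rank one kernels
with factors in $\dCI$.

\smallskip
(C2) \emph{Symbol and trace.} Let $k_P$ be the kernel of $P$ with respect to
$dg$. Let $T_v$ be parallel transport from $p$ to $\exp_pv$, and let $\chi$ be a
cutoff equal to $1$ near $0$ and supported below the injectivity radius. Define
the scalar symbol
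\begin{equation}\label{symbol}
\sigma(P)(p,\xi)=\int_{T_pX}e^{i\xi\cdot v}\chi(|v|)
\tr\bigl(k_P(p,\exp_pv)T_v\bigr)\,dv .
\end{equation}
For $p$ in the interior this is $\sum_j\langle(Pu_j)(p),\epsilon_j\rangle$,
where $\epsilon_j$ is an orthonormal basis of $E_p$ and the $u_j$ are smooth
sections, compactly supported in the interior and independent of $P$.

If $P\in x^a\Pc^m$, then $\sigma(P)\in x^a\rho^{-m}\CI(M)$, by the definition of
the calculus. If $\Re a>1$ and $\Re m<-n$, then $P$ is of trace class, and its
trace is the integral of $\tr k_P$ over the diagonal. By Fourier inversion this
is $\int_M\sigma(P)\mu$, where $\mu=(2\pi)^{-n}d\xi\,dg$ is $x^{-2}\rho^{-n-1}$
times a smooth density on $M$. Also $\Tr(P_1P_2)=\Tr(P_2P_1)$ whenever the total
weight and order lie in this range.

\smallskip
(C3) \emph{Holomorphy.} The operators $x^z$ and $Q^{-\tau}$ form holomorphic
families of cusp operators, and products of such families are holomorphic. We
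use this in two ways. First, $x^z$ and $Q^{\tau}$ are entire groups on $\dCI$,
with generators $\log x$ and $\log Q$; differentiating $x^zPx^{-z}$ and
$Q^\tau PQ^{-\tau}$ shows that commutation with the generators preserves $\Psi$.
Second, if $F$ is a family as in Section~\ref{S.pole}, then
$x^{N-z}\rho^{N-\tau}\sigma(F)$ is entire with values in $\CI(M)$ for large
integers $N$.

\smallskip
(C4) \emph{Indicial family} (used only in Section~\ref{S.terms}). The map
$P\mapsto\widehat P(\lambda)=(e^{i\lambda/x}Pe^{-i\lambda/x})|_{\pa X}$ is
multiplicative and takes $Q^{-\tau}$ to $\widehat Q^{-\tau}$. The kernel of
$\widehat P(\lambda)$ is $\int e^{i\lambda s}k_P|_{x=0}\,ds$, where
$s=1/x-1/x_R$ is held fixed as $x\to0$. If $P$ has order with real part less
than $-n$, the integral of $\tr k_P(p,p)$ over $\pa X$ is therefore
$(2\pi)^{-1}\int\Tr\widehat P(\lambda)\,d\lambda$.

\end{document}
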